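\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\reduce}{\mathtt{Reduce}}
\newcommand{\compress}{\mathtt{Compress}}

\begin{document}

\title{A Simple $c^k n$ Approximation Algorithm for Treewidth\\ by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bodlaender, Drange, Dregi, Fomin, Lokshtanov and Pilipczuk showed that
  $2^{O(k)}n$ time suffices to find a tree decomposition of width at most
  $5k+4$ of an $n$-vertex graph, or to determine that its treewidth exceeds
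  $k$. We give a short and self-contained proof, with width $4.5k+4$.

  The algorithm eliminates vertices one by one and never revises a choice.
  It selects them by maximum flow computations in graphs with $2^{O(k)}$
  vertices. It needs no dynamic programming tables, no balanced
  decompositions and no potential function.
\end{abstract}

\section{Introduction}

Many hard graph problems can be solved in time $2^{O(k)}n$ once a tree
decomposition of width $O(k)$ is at hand. To get the same bound from the
graph alone, one has to find such a decomposition equally fast. The
classical algorithms are either superlinear in $n$ or superexponential in
$k$; see Table~\ref{tab:history}. Bodlaender et al.~\cite{BDDFLP} were the
first to avoid both drawbacks, and obtained width $5k+4$. Their proof
combines a data structure on a decomposition of logarithmic depth, a
sequence of algorithms that bootstrap each other, and a tree automaton for
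exact treewidth.

The simplest proof previously available is, to our knowledge, that of
Korhonen~\cite{Kor21}, which also gives the much better width $2k+1$; it
was optimized in~\cite{BFK}. It repeatedly splits a largest bag along an
extremal separator and repairs the decomposition around it. Linear time
comes from a pruned version of the repair, a potential function that pays
for it, and dynamic programming tables that are kept valid while the tree
is edited and re-rooted. Both \cite{BDDFLP} and \cite{Kor21} also use
Bodlaender's self-reduction~\cite{Bod96} as a black box.

\begin{table}[ht]
  \centering
  \begin{tabular}{|c|c|c|c|}
    \hline
    Reference & Width & $f(k)$ & $g(n)$ \\ \hline
    Robertson and Seymour~\cite{RS13} & $4k+3$ & $2^{O(k)}$ & $n^2$ \\
    Reed~\cite{Reed} & $8k+O(1)$ & $2^{O(k\log k)}$ & $n\log n$ \\
    Bodlaender~\cite{Bod96} & $k$ & $2^{O(k^3)}$ & $n$ \\
    Bodlaender et al.~\cite{BDDFLP} & $5k+4$ & $2^{O(k)}$ & $n$ \\
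    Korhonen~\cite{Kor21} & $2k+1$ & $2^{O(k)}$ & $n$ \\
    Belbasi et al.~\cite{BFK} & $2k+1$ & $81^k k^{O(1)}$ & $n$ \\
    This paper & $4.5k+4$ & $2^{O(k)}$ & $n$ \\ \hline
  \end{tabular}
  \caption{Algorithms that run in time $f(k)\cdot g(n)$ and achieve the
    listed width on graphs of treewidth at most $k$.}
  \label{tab:history}
\end{table}

We prove the main theorem of~\cite{BDDFLP}, with a slightly smaller width,
without this machinery. Beyond elementary graph manipulation, the only
subroutines are maximum flow and radix sort.

\begin{theorem}\label{thm:main}
  Let $G$ be a graph on $n$ vertices and let $k\geq 1$ be an integer. In
  deterministic time $2^{O(k)}n$ one can either compute a tree
  decomposition of $G$ of width at most $4.5k+4\leq 5k+4$, or correctly
  report that $\tw(G)>k$.
\end{theorem}

\paragraph{Related results and techniques.}
The closest earlier work is Korhonen's on \emph{downwards well-linked
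superbranch decompositions}. He computes them in linear time from a given
decomposition in~\cite[Section~9]{KorLean}, and uses them in~\cite{KorDyn}
to maintain a tree decomposition of width $9k+8$ of a dynamic graph. We take
two ideas from these papers. The first is the transitivity of
well-linkedness, of which Lemma~\ref{lem:safe} is a version for vertex sets.
The second is that a piece with a boundary of size $s$ breaks into at most
$2^s$ well-linked pieces. Anand et al.~\cite{ALLS} also remove such pieces
from a graph one after another, in work on unbreakable decompositions.

Alternating between splitting a boundary and adding a vertex to it is the
scheme of Robertson and Seymour~\cite{RS13}, and Definition~\ref{def:split}
is a two-sided form of the splits in~\cite{Kor21}. Our outer recursion is
Bodlaender's~\cite{Bod96}, with twins in the place of simplicial vertices.
The merging of twins, and the count that justifies it in
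Lemma~\ref{lem:pairs}, appear in the work of Korhonen, Lokshtanov and
Saurabh~\cite{KLS}.

Our contribution is the procedure $\reduce$ (Algorithm~\ref{alg:reduce}) and
the proof built on it. This one recursion finds the pieces that may be
eliminated, orders their vertices well enough to stay within width $5k+4$,
and leaves only $2^{O(k)}$ vertices behind. All the borrowed facts are
proved below.

\paragraph{Overview of the paper.}
Section~\ref{sec:outline} explains the idea and proves three short lemmas
on well-linked sets. Section~\ref{sec:alg} presents the algorithm, from the
main procedure down to $\reduce$. Section~\ref{sec:concl} lists two
questions.

\paragraph{Notation.}
Graphs are simple and given by adjacency lists, and we use the RAM model.
For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$
with a neighbor in $C$, and $N[C]=C\cup N(C)$. A \emph{separation} is a
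partition $(L,X,R)$ of the vertices, with empty parts allowed, such that no
edge joins $L$ and $R$. A \emph{tree decomposition} is a rooted tree with a
set of vertices $B_i$, called a \emph{bag}, at each node $i$, such that
every edge lies inside a bag and the bags containing any given vertex form
a nonempty subtree. Its \emph{width} is $\max_i|B_i|-1$. The least possible
width is the \emph{treewidth} $\tw(G)$; it does not increase when passing to
a minor.

To \emph{eliminate} a vertex $v$ is to turn its neighborhood into a clique
and then delete $v$. We write $K_v$ for the closed neighborhood of $v$ at
that moment, and call the degree $|K_v|-1$ the \emph{cost} of the
elimination. The following is folklore.

\begin{proposition}\label{prop:elim}
  If $\tw(G)\leq w$, then all vertices of $G$ can be eliminated at cost at
  most $w$ each; in particular $|E(G)|\leq wn$. Conversely, from such an
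  elimination and its sets $K_v$ we obtain, in time $O((w+1)n)$, a tree
  decomposition of width at most $w$ with $n+1$ nodes and an empty root bag.
\end{proposition}
\begin{proof}
  Given a decomposition, repeatedly choose a leaf, eliminate the vertices
  that occur only in its bag, and discard the leaf. Conversely, take the
  sets $K_v$ and an empty root as bags. The parent of $K_v$ is $K_u$, where
  $u$ is the first eliminated vertex of $K_v\setminus\{v\}$, or the root if
  this set is empty. Since $K_v\setminus\{v\}$ was made a clique, it is
  contained in the parent bag. So the bags containing a vertex $x$ form a
  subtree with top $K_x$. Every edge lies in the bag of its first
  eliminated endpoint.
\end{proof}

For a graph $H$ and $C\subseteq V(H)$, let $H_C$ be the graph on $N[C]$
formed by the edges with at least one endpoint in $C$. Induction on the
number of eliminations gives the following.

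\begin{observation}\label{obs:local}
  While vertices of $C$ are being eliminated, all new edges and all edges
  incident to $C$ lie inside the original set $N[C]$, and the costs depend
  only on $H_C$ and the order. In particular, if $D$ is disjoint from
  $N[C]$, then $H_D$ does not change.
\end{observation}

\section{Proof outline}\label{sec:outline}

\subsection{Well-linked sets and the algorithm of Robertson and Seymour}

As in~\cite{RS13}, our evidence for large treewidth is a set that no small
separator divides well.

\begin{definition}\label{def:split}
  A separation $(L,X,R)$ of $H$ \emph{splits} a set $S\subseteq V(H)$ if
  \begin{equation}\label{eq:split1}
    |X|+|S\cap L|<|S| \qquad\text{and}\qquad |X|+|S\cap R|<|S|,
  \end{equation}
  or, equivalently, if
  \begin{equation}\label{eq:split2}
    |X\setminus S|<\min(|S\cap L|,\,|S\cap R|).
  \end{equation}
  The set $S$ is \emph{well-linked in $H$} if no separation of $H$ splits it.
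\end{definition}

A separation that splits $S$ still does so when restricted to a subgraph
containing $S$. Hence a set that is well-linked in a subgraph of $H$ is
well-linked in $H$. The next two lemmas are standard; the arguments are
those of~\cite{RS2,RS13}.

\begin{lemma}\label{lem:wl}
  If $\tw(G)\leq k$, then every well-linked set in $G$ has at most $3k+3$
  vertices.
\end{lemma}
\begin{proof}
  Let $|S|>3k+3$. In a decomposition of width at most $k$, choose a deepest
  node such that the bags of its subtree cover more than half of $S$, and
  let $X$ be its bag. A component of $G\setminus X$ either avoids these
  bags or is covered by the subtree of one child, so it contains at most
  $|S|/2$ vertices of $S$. Add components to $L$, those with more vertices
  of $S$ first, until $|S\cap L|\geq |S|/3$ or none remain. Let $R$ be the
  union of the others. Then $|S\cap L|,|S\cap R|\leq 2|S|/3$ and
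  $|X|\leq k+1<|S|/3$, so \eqref{eq:split1} holds.
\end{proof}

\begin{lemma}\label{lem:flow}
  In time $3^{|S|}\,|V(H)|^{O(1)}$ one can find a separation of $H$ that
  splits $S$, or determine that there is none.
\end{lemma}
\begin{proof}
  Try every partition $(S_L,S_X,S_R)$ of $S$ with no edge between $S_L$ and
  $S_R$. By maximum flow, find a smallest $Y\subseteq V(H)\setminus S$ that
  separates $S_L$ from $S_R$ in $H\setminus S_X$. Let $X=S_X\cup Y$, let $L$
  be the union of the components of $H\setminus X$ that meet $S_L$, and let
  $R$ be the rest. This minimizes $|X\setminus S|$ among the separations
  inducing the given partition of $S$, so it suffices to test
  \eqref{eq:split2} for it.
\end{proof}

To decompose a set $C$, Robertson and Seymour move vertices from $C$ to its
boundary while the boundary is small, and split the boundary when it is
large. This takes quadratic time, since every split searches all of $C$.
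We shall run such a recursion only on sets with $2^{O(k)}$ vertices, where
any polynomial running time is affordable.

\subsection{Safe eliminations}

We would like to eliminate a small set $C$ and never look at it again. The
danger is that the new edges, accumulated over many such steps, destroy the
small separators of the graph. Call $C$ \emph{safe} in $H$ if $N(C)$ is
well-linked in $H_C$. Eliminating a safe set can raise the treewidth: the
center of $K_{1,3}$ is safe and leaves a triangle. However, it creates no new
well-linked sets.

\begin{lemma}\label{lem:safe}
  Let $H'$ be obtained from $H$ by eliminating all vertices of a safe set
  $C$. Then every set that is well-linked in $H'$ is well-linked in $H$.
\end{lemma}
\begin{proof}
  Let $S=N(C)$, and suppose that a separation $(L,X,R)$ of $H$ splits
  $Z\subseteq V(H')$. Its restriction to $H_C$ does not split $S$, so by
  \eqref{eq:split2} and symmetry we may assume $|X\cap C|\geq|S\cap R|$.
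  Exchange these two sets in the separator:
  \[
    L'=L\setminus C,\qquad X'=(X\setminus C)\cup(S\cap R),\qquad
    R'=R\setminus(C\cup S).
  \]
  All new edges lie inside $S$, which is disjoint from $R'$, so
  $(L',X',R')$ is a separation of $H'$. Since $|X'|\leq|X|$,
  $L'\subseteq L$ and $R'\subseteq R$, it splits $Z$ by \eqref{eq:split1}.
\end{proof}

\subsection{Approximating treewidth in $O(c^kn)$ time}

Suppose $\tw(G)\leq k$. By Lemmas~\ref{lem:wl} and~\ref{lem:safe}, a safe
set has at most $3k+3$ neighbors, no matter how many safe sets were
eliminated before it. A set that is not safe breaks into a small separator
and two parts with strictly fewer neighbors. So if we start with $s$
neighbors, split as long as possible and eliminate the safe parts, then
fewer than $2^s$ small separators survive.

Given a tree decomposition of width $O(k)$, we apply this from the leaves to
the root and pass the survivors upwards. Every step involves only $2^{O(k)}$
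vertices. At the root we have $s=0$, and nothing survives. The decomposition
of width $O(k)$ comes from a recursive call on a smaller graph.

\section{An $O(c^kn)$ 4.5-approximation algorithm for treewidth}
\label{sec:alg}

\subsection{The main procedure}

The main procedure has two ingredients: one shrinks the graph, and the other
compresses a decomposition that is too wide.

\begin{lemma}\label{lem:pairs}
  Given $G$ with $n\geq2$ vertices, in time $O(kn)$ one can either conclude
  that $\tw(G)>k$, or find at least $n/2^{k+3}$ disjoint pairs of vertices
  such that identifying each pair gives a minor of $G$.
\end{lemma}

\begin{lemma}\label{lem:compress}
  Suppose $G$ is given with a tree decomposition that has at most $n$
  nodes, bags of size at most $t=10k+10$, and an empty root bag. In time
  $2^{O(k)}n$ one can either conclude that $\tw(G)>k$, or eliminate all
  vertices of $G$ at cost at most $4.5k+4$ each, recording the sets $K_v$.
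\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We compute a decomposition with $n+1$ nodes and an empty root bag. This
  is trivial for $n\leq1$. Otherwise apply Lemma~\ref{lem:pairs}, identify
  the pairs (removing loops and parallel edges by radix sort), and recurse
  on the resulting minor $G'$. If $\tw(G')>k$, then $\tw(G)>k$. If we get a
  decomposition of $G'$, replace each identified vertex in each bag by its
  pair. This gives a decomposition of $G$ with at most $n$ nodes and bags
  of size at most $2(4.5k+5)\leq t$. Now apply Lemma~\ref{lem:compress} and
  Proposition~\ref{prop:elim}.

  The running time satisfies
  $T(n)\leq 2^{O(k)}n+T\big((1-2^{-k-3})n\big)$. Summing the geometric
  series gives $T(n)\leq 2^{k+3}\cdot 2^{O(k)}n=2^{O(k)}n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
  Report $\tw(G)>k$ as soon as more than $kn$ edges have been read.
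  Otherwise take a maximal matching, with vertex set $A$, and use its edges
  as pairs. Every vertex outside $A$ has all its neighbors in $A$. Group
  these vertices by their neighborhoods using radix sort, and form pairs
  inside each group, leaving at most one vertex per group. Identifying two
  vertices with equal neighborhoods amounts to deleting one of them, so
  identifying all the pairs gives a minor.

  Let $p$ be the number of pairs. We show that $\tw(G)\leq k$ implies
  $p\geq n/2^{k+3}$; if $p$ is smaller, we may therefore report $\tw(G)>k$.
  Fix an elimination of $G$ with costs at most $k$. Charge each unpaired,
  non-isolated vertex $u$ to the first eliminated vertex $a$ of
  $N_G(u)\subseteq A$. If $a$ precedes $u$, then $u\in K_a\setminus\{a\}$,
  which leaves at most $k$ choices for $u$. Otherwise the elimination of $u$
  makes $N_G(u)$ a clique, so $a\in N_G(u)\subseteq K_a$. This leaves at most
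  $2^k$ choices for $N_G(u)$, which determines $u$. At most one unpaired
  vertex is isolated and $|A|\leq2p$, so
  \[
    n/2\;\leq\; n-1\;\leq\; 2p+(k+2^k)|A|\;\leq\; 2^{k+2}p. \qedhere
  \]
\end{proof}

\subsection{Compression}

We now prove Lemma~\ref{lem:compress}. All eliminations take place in one
global graph $H$, initially equal to $G$, and neighborhoods refer to the
current $H$. Call $H$ \emph{faithful} if every set that is well-linked in $H$
is well-linked in $G$. The eliminations are done by a procedure $\reduce$
with the following properties, proved in Section~\ref{sec:reduce}.

\begin{lemma}\label{lem:reduce}
  Let $H$ be faithful, $C\subseteq V(H)$ and $s=|N(C)|$. The call
  $\reduce(C)$ either stops with a correct report that $\tw(G)>k$, or
  eliminates some vertices of $C$ and returns a list of the others, such
  that
  \begin{itemize}
  \item[(a)] the list has at most $s2^s$ vertices;
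  \item[(b)] if the listed vertices were eliminated next, in order, each
    would cost at most $1.5s-2$;
  \item[(c)] each elimination performed during the call costs at most
    $4.5k+4$;
  \item[(d)] $H$ is faithful when the call returns.
  \end{itemize}
  If $s\leq t$ and $|C|\leq2^{O(k)}$, then the call takes time $2^{O(k)}$,
  apart from upkeep of the adjacency lists that takes time $O(k^2n)$ over
  all calls together.
\end{lemma}

The procedure $\compress$ (Algorithm~\ref{alg:compress}) merges the leaves
of the given decomposition into their parents. The set $C_i$ holds the
survivors waiting at node $i$.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \KwIn{$G$, $k$, and a tree decomposition with bags $B_i$ as in
    Lemma~\ref{lem:compress}.}
  $H\leftarrow G$, and $C_i\leftarrow\emptyset$ for every node $i$\;
  \ForEach{non-root node $j$, in post-order}{
    $i\leftarrow$ the parent of $j$\;
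    $C\leftarrow C_i\cup C_j\cup(B_j\setminus B_i)$\;
    delete the leaf $j$ from the tree\;
    $C_i\leftarrow\reduce(C)$\;
  }
  \caption{$\compress$}
  \label{alg:compress}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
  Between iterations, $H$ is faithful and the remaining nodes satisfy the
  following invariants, which are clear at the start:
  \begin{itemize}
  \item the sets $B_i\cup C_i$ are the bags of a tree decomposition of $H$;
  \item $C_i$ is disjoint from $B_i$ and from the bags of all other nodes,
    and $|C_i|\leq t2^t$.
  \end{itemize}
  Consider an iteration. A vertex of $B_j\setminus B_i$ is not in $C_i$, so
  it is not in the bag of $i$ and occurs only at the leaf $j$. Thus merging
  $j$ into $i$ gives a decomposition of $H$ in which the bag of $i$ is the
  disjoint union of $B_i$ and $C$, and no other bag meets $C$. Hence
  $N(C)\subseteq B_i$. The call $\reduce(C)$ deletes only vertices of $C$,
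  and by Observation~\ref{obs:local} it adds edges only inside $B_i\cup C$.
  Together with (a) and (d), this restores the invariants.

  In the last iteration $i$ is the root, so $N(C)\subseteq B_i=\emptyset$ and
  the returned list is empty by (a). The only remaining bag is then empty.
  So every vertex has been eliminated, at cost at most $4.5k+4$ by (c).
  There are fewer than $n$ iterations, each with $|N(C)|\leq t$ and
  $|C|\leq 2t2^t+t$, so the total time is $2^{O(k)}n$.
\end{proof}

\subsection{The recursive algorithm $\reduce$}\label{sec:reduce}

It remains to prove Lemma~\ref{lem:reduce}. The procedure is given as
Algorithm~\ref{alg:reduce}.

\begin{algorithm}[ht]
  \DontPrintSemicolon
  \KwIn{A set $C$ of vertices of the global graph $H$.}
  \KwOut{A list of the vertices of $C$ that were not eliminated.}
  \lIf{$C=\emptyset$}{\KwRet the empty list}
  $S\leftarrow N(C)$\;
  \eIf{some separation $(L,X,R)$ of $H_C$ splits $S$}{
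    $\lambda\leftarrow\reduce(C\cap L)$\;
    $\rho\leftarrow\reduce(C\cap R)$\;
    \KwRet $\lambda$, followed by $\rho$, followed by $C\cap X$ in any order\;
  }{
    \lIf{$|S|>3k+3$}{stop and report that $\tw(G)>k$}
    choose any $v\in C$\;
    $\sigma\leftarrow\reduce(C\setminus\{v\})$\;
    eliminate the vertices of $\sigma$ in order, and then $v$\;
    \KwRet the empty list\;
  }
  \caption{$\reduce$}
  \label{alg:reduce}
\end{algorithm}

\paragraph{Correctness.}
We use induction on $|C|$. The case $C=\emptyset$ is trivial.

\medskip\noindent\textbf{Case 1: $(L,X,R)$ splits $S$.}
We have $N(C\cap L)\subseteq X\cup(S\cap L)$, so $|N(C\cap L)|\leq s-1$ by
\eqref{eq:split1}. In particular $C\cap L\neq C$. The same holds for
$C\cap R$. No edge joins $C\cap L$ and $C\cap R$, so by
Observation~\ref{obs:local} eliminations in one of these sets never change
the edges incident to the other. The first recursive call therefore leaves
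$N(C\cap R)$ unchanged, and it leaves $H$ faithful. So the induction
hypothesis applies to both calls, each with at most $s-1$ neighbors, and
gives (c) and (d).

By \eqref{eq:split2} we have $|C\cap X|=|X\setminus S|\leq s/2-1$. The
returned list thus has at most $2(s-1)2^{s-1}+s/2\leq s2^s$ vertices, which
is (a).

For (b), the second call did not change the edges incident to $\lambda$, and
eliminating $\lambda$ does not change those incident to $\rho$. So the costs
of both lists are as in the induction hypothesis. Once they are gone, a
vertex of $C\cap X$ has neighbors only among the other vertices of
$S\cup(C\cap X)$, and there are at most $s+(s/2-1)-1=1.5s-2$ of these.

\medskip\noindent\textbf{Case 2: $C$ is safe.}
The set $S$ is well-linked in $H_C$, hence in $H$, and hence in $G$. If
$s>3k+3$, the report is correct by Lemma~\ref{lem:wl}. Otherwise
$N(C\setminus\{v\})\subseteq S\cup\{v\}$ has at most $3k+4$ vertices. The
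recursive call satisfies (c), and by its property (b) each vertex of
$\sigma$ costs at most
\[
  1.5(3k+4)-2=4.5k+4.
\]
After that all neighbors of $v$ lie in $S$, so $v$ costs at most $3k+3$.
This proves (c). The net effect of the whole call is to eliminate exactly
the set $C$, which was safe when the call began. So Lemma~\ref{lem:safe}
gives (d). The returned list is empty, so (a) and (b) hold.

\paragraph{Complexity.}
Let $s\leq t$ and $|C|\leq2^{O(k)}$. Every call recurses on at most two
disjoint proper subsets of its argument, so at most $2|C|$ calls have a
nonempty argument $D$. By the two cases above,
$|N(D)|\leq\max(s,3k+4)\leq t$ in each of them. Moreover $N[D]$ lies in the
original set $N[C]$, so $H_D$ has $2^{O(k)}$ vertices. By
Lemma~\ref{lem:flow}, all searches for separations together take time
$2^{O(k)}$.

We store $H$ as adjacency lists that may contain repeated entries and
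eliminated vertices. To build $H_D$ we scan only the lists of the vertices of
$D$. To eliminate $v$ we scan its list, record $K_v$, mark $v$ as
eliminated, and append $O(k^2)$ entries to the lists of its neighbors without
reading these lists. Every scan deletes the useless entries it meets;
repetitions are recognized with one global array of marks, which are cleared
after the scan. Only $O(k^2n)$ entries are ever created, and each is deleted
at most once. Apart from these deletions, a scan takes time
$O(|C|+s)=2^{O(k)}$. This completes the proof of Lemma~\ref{lem:reduce}, and
with it the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusions}\label{sec:concl}

We have shown that eliminating small safe sets, guided by a rough tree
decomposition, approximates treewidth within a constant factor in time
$2^{O(k)}n$. No step has to look at the rest of the graph, because
Lemma~\ref{lem:safe} loses nothing and can be applied any number of times.

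We aimed for a short proof, and the base of the exponential is large. Two
questions seem natural. Can an equally simple elimination algorithm reach
the width $2k+1$ of~\cite{Kor21}? And can the safe sets be located in time
$2^{O(k)}n$ without a guiding decomposition, so that the outer recursion
disappears as well?

\end{document}
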